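\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{theorem}[lemma]{\sc Theorem}
\newtheorem{corollary}[lemma]{\sc Corollary}
\newtheorem{remark}[lemma]{\sc Remark}
\newcommand{\cy}[1]{[\![#1]\!]}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\sub}[2]{\par\medskip{\bf #1. -- #2 --}\ }
\newcommand{\pf}{\par\noindent{\bf Proof.} }
\newcommand{\pfof}[1]{\par\medskip\noindent{\bf Proof of Theorem~\ref{#1}.} }
\newcommand{\qed}{\hfill\rule{5pt}{5pt}\par\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Gibbs properties of Bernoulli convolutions}
\centerline{\large\bf in arbitrary Pisot bases}
\bigskip

\begin{quote}\small
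{\bf Abstract.} In every PV base, we prove that a Bernoulli convolution is locally Gibbs, with a H\"older potential, when its outermost digits are light enough. This covers uniform weights on all large alphabets and all high convolution powers. In multinacci bases we settle the case left open by Olivier, Sidorov and Thomas. The statement without any hypothesis is false: if $\beta^{r+1}=2\beta^r-\beta+1$ with $r\ge3$, the classical uniform Bernoulli convolution is not weak Gibbs on any interval, for any net generated by $C^1$ contractions. With three digits we give examples for which every quasi-Bernoulli net fails.
\end{quote}

\section{Introduction}

Let $\beta>1$, let $d\ge\beta$ be an integer and let $p=(p_0,\dots,p_{d-1})$ be a positive probability vector. The {\em $p$-distributed $(\beta,d)$-Bernoulli convolution} $\mu$ is the law of $X(\omega)=\sum_{k\ge1}\omega_k\beta^{-k}$, where the digits $\omega_k$ are independent with law $p$. It is {\em uniform} if the $p_j$ are equal. Throughout, $\beta$ is a Pisot--Vijayaraghavan (PV) number, the case singled out by Erd\H os \cite{Erd}.

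The question of the Gibbs nature of these measures goes back to Sidorov and Vershik \cite{SV}. Feng and Olivier \cite{FO} showed that the uniform measure in the golden base is weak Gibbs. Olivier, Sidorov and Thomas \cite{OST} observed that the endpoints of the support can destroy this property, and introduced an intermediate measure $\mu_*$ which describes $\mu$ away from them. Their main theorem concerns $d=2$ and the multinacci number of degree $m$. It states that $\mu_*$ is weak Gibbs if $p_0=p_1$, and Gibbs if $p_0>p_1$ or if $m=2$ and $p_0\ne p_1$. Olivier and Thomas later treated quadratic bases with a negative conjugate \cite{OT1}, some integer bases \cite{OT2,Tho}, and the uniform measure for $\beta^3=2\beta^2-\beta+1$ \cite{OT3,Tho}. These proofs use explicit matrices, which quickly become unmanageable in other bases. The multifractal analysis has since been developed by other methods \cite{FL,Rut}, but these do not provide a potential for $\mu$. The negative results known to us concern one particular net or the whole support. They leave open whether every PV Bernoulli convolution is {\em locally} weak Gibbs.

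In Section~2 we extend the Gibbs property to all PV bases, under a condition on the weight of the outermost digits (Theorem~\ref{thA}). It holds for the uniform measure as soon as $d\ge d_0(\beta)$.

In Section~3 we return to multinacci bases. For $m\ge3$ and $p_0<p_1$, it is asked in \cite[Remark~3.3]{OST} whether $\mu_*$ is weak Gibbs for some net. We construct a net for which both $\mu_*$ and the Lebesgue measure are Gibbs (Theorem~\ref{thB}).

In Section~4 we show that the general question has a negative answer, even for two equally likely digits. Let $\beta_r>1$ be the root of $x^{r+1}-2x^r+x-1$. The bases $\beta_1$ and $\beta_2$ are those of \cite{FO} and \cite{OT3}, where $\mu$ is weak Gibbs. For every $r\ge3$ the property fails on every interval and for every $C^1$ net (Theorem~\ref{thC}).

Finally, in Section~5 we give nonuniform examples with three digits in which it fails on every interval and for every quasi-Bernoulli net (Theorem~\ref{thD}).

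\section{Basic notions}

\sub{1.1}{Expansions}
Put $D=d-1$, $b=\lceil\beta\rceil$, $\mathcal D=\{0,\dots,D\}$, $\mathcal B=\{0,\dots,b-1\}$ and $\alpha=D/(\beta-1)$. The measure $\mu$ has no atoms and its support is $[0,\alpha]$. For a word $u=u_1\dots u_n$ put $\val u=\sum_ku_k\beta^{n-k}$ and $p_u=\prod_kp_{u_k}$. Then
\begin{equation}\label{ss}
\mu(J)=\sum_{u\in\mathcal D^n}p_u\,\mu(\beta^nJ-\val u).
\end{equation}
An {\em expansion} of $x$ is a sequence $\omega\in\mathcal D^\NN$ with $X(\omega)=x$. Its {\em remainder} at time $n$ is $X(\sigma^n\omega)$, where $\sigma$ is the shift. A word $u\in\mathcal D^n$ begins an expansion of $x$ if and only if $\beta^nx-\val u\in[0,\alpha]$.

We write $f\asymp f'$ when $f/f'$ lies between two positive constants. The letter $K$ denotes a constant whose value may change.

\sub{1.2}{Nets and Gibbs measures}
An {\em $s$-fold net} of an interval $I=[a,a'[$ is a family of semi-open intervals $\cy w$, indexed by the words on $s\ge2$ letters. The empty word corresponds to $I$, and each {\em basic interval} $\cy w$ is partitioned by the $\cy{wi}$. A measure $\eta$ is {\em weak Gibbs} \cite{Yur} for the net if there is a continuous potential $\Phi$ such that, uniformly in $\xi$,
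$$
\log\eta\cy{\xi_1\dots\xi_n}=\sum_{k=0}^{n-1}\Phi(\sigma^k\xi)+o(n).
$$
It is {\em Gibbs} if the error is bounded, and {\em quasi-Bernoulli} if $\eta\cy{uv}\asymp\eta\cy u\,\eta\cy v$. For a fully supported measure, each of these properties implies that, uniformly in $u$ and $v$,
\begin{equation}\label{wqb}
\log\eta\cy{uv}=\log\eta\cy u+\log\eta\cy v+o(|uv|).
\end{equation}
This necessary condition appears in \cite{OT2}.

A net is {\em quasi-Bernoulli} if the Lebesgue measure is quasi-Bernoulli for it. It is a {\em $C^1$ net} if $\cy w=S_w(I)$, where $S_w=S_{w_1}\circ\dots\circ S_{w_n}$, the $S_i$ are $C^1$ self-maps of $\overline I$ with positive derivative, and $\max_{|w|=n}\|S_w'\|_\infty\to0$. The affine nets of \cite{OST} are of both kinds.

Both classes of nets, and property (\ref{wqb}), pass to the restriction to a basic interval. So if $\mu$ satisfies (\ref{wqb}) on no interval for a class of nets, then it is nowhere comparable to a weak Gibbs measure for that class.

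\sub{1.3}{Arithmetic facts}
The letter $\tau$ denotes an embedding of $\QQ(\beta)$ into $\mathbb C$, so that $|\tau\beta|<1$ for $\tau\ne{\rm id}$. We use three classical facts.

(F1) Only finitely many algebraic integers of $\QQ(\beta)$ have all their conjugates below a given bound. In particular, for fixed $d$, distinct numbers $\val u$ are uniformly separated \cite{Gar}.

(F2) If $\theta$ is a PV number and the distance from $y\theta^n$ to $\ZZ$ tends to $0$, then $y\in\QQ(\theta)$ \cite[Chapter~VIII]{Cas}.

(F3) The orbit of $1$ under $x\mapsto\beta x\bmod1$ is finite \cite{Sch1}.

\section{Bernoulli convolutions in an arbitrary PV base}

\sub{2.1}{The intermediate measure}
In this section $\cy w$, for $w\in\mathcal B^n$, is the set of $x\in[0,1[$ whose greedy expansion begins with $w$. If it is nonempty, $w$ is {\em admissible} and $\cy w=\beta^{-n}(\val w+[0,t_w[)$. Here $t_w$ is a nonzero point of the orbit of $1$, so it is bounded below by (F3).

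Following \cite{OST}, let $\mathcal I$ be the finite set of numbers reached from $0$ by steps $c\mapsto\beta c+i-j$, with $i\in\mathcal B$ and $j\in\mathcal D$, without leaving $]-1,\alpha[$. Let $\mu_*$ be the restriction of $\sum_{c\in\mathcal I}\mu(\,\cdot+c)$ to $[0,1[$, normalized. Given an integer $C$, put
$$
e=\sum_{j<C}p_j+\sum_{j>D-C}p_j,\qquad
\kappa=\sum_{j=C}^{D-C-b+1}\min(p_j,\dots,p_{j+b-1}).
$$

\begin{theorem}\label{thA}
For every PV number $\beta$, of degree $g$, there is an integer $C=C(\beta)$ with the following property. If $d$ and $p$ satisfy
\begin{equation}\label{light}
g\,e<(\kappa/b)^g,
\end{equation}
then:

(i) there is a H\"older continuous $\Phi:\mathcal B^\NN\to\mathbb R$ such that, whenever $\xi_1\dots\xi_n$ is admissible,
$$\mu_*\cy{\xi_1\dots\xi_n}\asymp\exp\sum_{k=0}^{n-1}\Phi(\sigma^k\xi);$$

(ii) for each compact $J\subset\,]0,\alpha[$ we have $\mu(k+\cy w)\asymp\mu_*\cy w$, uniformly over the integers $k$ and words $w$ such that $k+\cy w$ meets $J$.
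\end{theorem}

When the $\beta$-shift is of finite type, the affine net of \cite[\S2.4]{OST} is obtained by grouping greedy digits into finitely many words. Summing $\Phi$ over the first such word shows that $\mu_*$ is Gibbs for that net.

\begin{corollary}
The conclusions of Theorem~\ref{thA} hold when $V=\sum_{j\in\ZZ}|p_j-p_{j-1}|$ is less than a positive constant depending only on $\beta$. In particular they hold for the uniform measure when $d\ge d_0(\beta)$. For arbitrary $d$ and $p$, they hold for the convolution power $\mu^{*k}$ when $k$ is large.
\end{corollary}

\pf Here $p_j=0$ for $j\notin\mathcal D$. Since $\max p_j\le V/2$, we have $e\le CV$ and $\kappa\ge1-(C+2b)V$. For uniform weights, $V=2/d$. The measure $\mu^{*k}$ has weights $p^{*k}$. Write $p=t\,\frac{\delta_0+\delta_1}2+(1-t)p'$ with $t>0$ and $p'$ a probability vector. Then $p^{*k}$ is a mixture of translates of symmetric binomial laws, whose number of trials tends to infinity in probability. Hence $V(p^{*k})\to0$ by convexity.\qed

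\sub{2.2}{Paths}
We use the matrices of \cite{OST} on a larger set of states. Put $\Gamma=\max_\tau\big|1-|\tau\beta|\big|^{-1}$ and
$$
\mathcal S=\{c\in\ZZ[\beta]\;;\;|\tau c|\le\Gamma d\ \text{ for every }\tau\}.
$$
This set is finite. A {\em path} over $w=\xi_1\dots\xi_n\in\mathcal B^n$ is a sequence of states $c_0,\dots,c_n\in\mathcal S$ with
\begin{equation}\label{rec}
c_k=\beta c_{k-1}+\xi_k-\omega_k,\qquad\omega_k\in\mathcal D .
\end{equation}
Its {\em digits} are the $\omega_k$ and its {\em weight} is $\prod p_{\omega_k}$. Under (\ref{rec}), the bound $|\tau c|\le\Gamma d$ passes from $c_{k-1}$ to $c_k$ when $\tau\ne\rm id$, and from $c_k$ to $c_{k-1}$ when $\tau=\rm id$. So membership in $\mathcal S$ need only be checked at the two ends, and $\mathcal I\subset\mathcal S$.

Let $M_w(c,c')$ be the total weight of the paths over $w$ from $c$ to $c'$. Then $M_{uv}=M_uM_v$. For admissible $w$ and $c\in\mathcal S$, (\ref{ss}) gives
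\begin{equation}\label{mat}
\mu(c+\cy w)=\sum_{c'\in\mathcal S}M_w(c,c')\,\mu(c'+[0,t_w[).
\end{equation}

Let $\|\cdot\|$ be the maximum norm on $\QQ(\beta)$ in the basis $1,\beta,\dots,\beta^{g-1}$. Choose an integer $A\ge1$, depending only on $\beta$, such that $\|\beta^gz\|\le A\|z\|$ for all $z$ and $\|c-c'\|\le Ad$ for $c,c'\in\mathcal S$. With $P$ the minimal polynomial of $\beta$, put
$$
B=18A^2,\qquad C_1=A^2(B+3),\qquad C=2bC_1+2|P(1)|,\qquad L=d-B.
$$
We assume (\ref{light}) from now on. Then $\kappa>0$, so $D\ge2C$. Hence there is a multiple $h$ of $P(1)$ with $h+\mathcal B\subset[D/3,2D/3]$. As $\beta-1$ divides $P(1)$ in $\ZZ[\beta]$, the number $c_*=h/(\beta-1)$ belongs to $\mathcal S\cap\,]0,\alpha[$. Over every word there is a constant path at $c_*$, with digits $h+\xi_k$. Put
$$
Z(w)=M_w(c_*,c_*)>0,\qquad\Pi(w)=\sum_{c,c'}M_w(c,c').
$$
Then $Z(uv)\ge Z(u)Z(v)$ and $\Pi(uv)\le\Pi(u)\Pi(v)$.

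We cut words and paths into {\em blocks} of $g$ steps. A block of a path is {\em free} if all its digits lie in $[C_1,D-C_1]$.

\begin{lemma}\label{connect}
Consider a path over a word $w$ of $L$ blocks. If its first block is free, some path over $w$ joins its initial state to $c_*$. If its last block is free, some path over $w$ joins $c_*$ to its final state.
\end{lemma}

\pf Over one block, any two elements $c_*+z$ and $c_*+z'$ of $\ZZ[\beta]$ are joined by unique integer digits $\omega_k$, not necessarily in $\mathcal D$. Indeed, the numbers $\omega_k-h-\xi_k$ must be the coordinates of $\beta^gz-z'$.

Suppose the first block is free. Let $c_*+z_0,\dots,c_*+z_L$ be the states at the ends of the blocks. Put $\lambda_0=1$ and $\lambda_i=(L-i)/d$ for $1\le i\le L$. Choose $z_i'\in\ZZ[\beta]$ with $\|z_i'-\lambda_iz_i\|\le1$, $z_0'=z_0$ and $z_L'=0$. On block $i$, the digits $\omega'_k$ joining $c_*+z'_{i-1}$ to $c_*+z_i'$ satisfy
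\begin{equation}\label{err}
\big|\omega_k'-\big(\lambda_i\omega_k+(1-\lambda_i)(h+\xi_k)\big)\big|\le A^2d\,|\lambda_{i-1}-\lambda_i|+A+1 .
\end{equation}
For $i\ge2$ the right side is at most $3A^2$. The convex combination on the left is at distance at least $(1-\lambda_i)D/3\ge B/6=3A^2$ from $0$ and from $D$. For $i=1$ the right side is at most $C_1$, and the convex combination lies in $[C_1,D-C_1]$. Thus every $\omega_k'$ belongs to $\mathcal D$.

For the second assertion, reverse the sequence $(\lambda_i)$. Then (\ref{err}) holds with $\lambda_{i-1}$ in the convex combination, and the same estimates apply.\qed

\sub{2.3}{Preliminary estimates}
Constants may now depend on $d$ and $p$. A map on paths which alters or appends a bounded number of steps, at prescribed places, is boundedly-to-one and changes weights by a bounded factor. The total weight of its domain is therefore at most $K$ times that of its image.

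Put $\theta=(\kappa/b)^g$ and $\rho=ge/\theta<1$. A path is determined by its initial state and its digits. So the paths over a given word in which $k$ prescribed blocks are not free have total weight at most $\#\mathcal S\,(\rho\theta)^k$.

\begin{lemma}\label{qb}
(i) If $w$ consists of $n$ blocks, then $Z(w)\ge\theta^n/K$.

(ii) For every word $w$, we have $\Pi(w)\le KZ(w)$.
\end{lemma}

\pf In both parts we may assume that $w=\xi_1\dots\xi_{gn}$ with $n>2L$.

(i) Take any integers $\zeta_1,\dots,\zeta_{gn}$ in $[C,D-C-b+1]$. Choose $c_0\in\ZZ$ such that $c_0+\sum(\xi_k-\zeta_k)\beta^{-k}\in[0,1[$, and let $(\xi_k')$ be the greedy expansion of this number. With $\omega_k=\zeta_k+\xi_k'$, the recurrence (\ref{rec}) ends in $[0,1[$. Hence $|c_k|\le\Gamma d$ for all $k$. Since $c_0$ is an integer, all the $c_k$ belong to $\mathcal S$.

Every block of this path is free, and its weight is at least $\prod_k\min(p_{\zeta_k},\dots,p_{\zeta_k+b-1})$. A given path comes from at most $b^{gn}$ choices of $\zeta$. So the paths with only free blocks have total weight at least $\theta^n$. Now apply Lemma~\ref{connect} to their first $L$ and last $L$ blocks.

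(ii) Call the blocks $L,\dots,n-L+1$ central. The paths with at most one free central block have weight at most $Kn(\rho\theta)^n\le KZ(w)$.

Next consider the paths whose first and last free central blocks are distinct, with ranks $L+i$ and $n-L+1-j$. Cut them just before the former and just after the latter. The possible initial pieces have total weight at most $K(\rho\theta)^i$, and the final pieces at most $K(\rho\theta)^j$.

Let $w'$ consist of the blocks $i+1,\dots,n-j$ of $w$. By Lemma~\ref{connect}, each middle piece that occurs becomes a path over $w'$ from $c_*$ to $c_*$, after we alter its two end blocks and append $L-1$ blocks on each side. By (i), the middle pieces thus have total weight at most $KZ(w')\le K\theta^{-i-j}Z(w)$. The product of the three bounds is $K\rho^{i+j}Z(w)$, and we sum over $i,j\ge0$.\qed

Two paths {\em meet} if they are in the same state at the same time. Let $\Delta(w)$ be the sum of the products of the weights over all ordered pairs of paths over $w$ which do not meet. The next argument is in the spirit of Kesten's pattern theorem \cite{Kes}.

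\begin{lemma}\label{pairs}
There is $\rho_1<1$ such that $\Delta(w)\le K\rho_1^{|w|}Z(w)^2$ for every $w$.
\end{lemma}

\pf Let $w$ consist of $k$ windows, each of $2G+2L$ blocks. A path is {\em flexible} in a window if it has a free block among the first $G$ and one among the last $G$. By Lemma~\ref{qb} and the supermultiplicativity of $Z$, the paths which are not flexible in a given window have weight at most $K\rho^GZ(w)$. Here $K$ is independent of $G$ and $k$.

By Lemma~\ref{connect}, a flexible path can be altered inside the window so as to be at $c_*$ at its midpoint. Apply this to the nonmeeting pairs in which both paths are flexible in the $t$-th window. The resulting pairs meet in the interior of that window and nowhere else. Different values of $t$ thus give disjoint sets of pairs. Summing over $t$, we obtain
$$
k\Delta(w)\le kK\rho^GZ(w)^2+K_G\,\Pi(w)^2,
$$
with $K_G$ independent of $k$. Choose $G$ large, then $k$ large. This gives a length $N$ such that $\Delta(w)\le Z(w)^2/2$ whenever $|w|=N$. The lemma follows, because $\Delta$ is submultiplicative and $Z$ is supermultiplicative.\qed

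\pfof{thA}
Expand a $2\times2$ minor of $M_w$ as a signed sum over pairs of paths. As in \cite{KM}, the pairs which meet cancel, by exchange of their tails after the first meeting. So every such minor has modulus at most $\Delta(w)$. For letters $i,j\in\mathcal B$, the difference $Z(iwj)Z(w)-Z(iw)Z(wj)$ equals
$$
\sum_{c,c'}M_i(c_*,c)M_j(c',c_*)\big(M_w(c,c')M_w(c_*,c_*)-M_w(c,c_*)M_w(c_*,c')\big).
$$
Lemma~\ref{pairs} therefore gives
$$
\left|\frac{Z(iwj)}{Z(wj)}-\frac{Z(iw)}{Z(w)}\right|\le K\rho_1^{|w|}.
$$
Both ratios are at least $\min_lp_l$. Hence $\phi_n(\xi)=\log\big(Z(\xi_1\dots\xi_n)/Z(\xi_2\dots\xi_n)\big)$ converges uniformly, at a geometric rate. The limit $\Phi$ is H\"older continuous, and telescoping gives $Z(\xi_1\dots\xi_n)\asymp\exp\sum_{k<n}\Phi(\sigma^k\xi)$.

By (\ref{mat}) and Lemma~\ref{qb}, for admissible $w$ and $c\in\mathcal S$,
\begin{equation}\label{up}
\mu(c+\cy w)\le KZ(w),\qquad\mu(c_*+\cy w)\asymp Z(w).
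\end{equation}

Let $J\subset\,]0,\alpha[$ be compact. Each point of $E=[C_1,D-C_1]/(\beta-1)$ has an expansion with digits in $[C_1,D-C_1]$. A point of $J$ on the left of $E$ has its remainder in $E$ after a bounded number of digits $0$, since $\beta C_1\le D-C_1$. On the right of $E$ we use the digit $D$. So there is $n_0$ such that every $x\in J$ has an expansion $\omega$ with digits in $[C_1,D-C_1]$ after time $n_0$.

Write $x=k+X(\xi)$, with $k=\lfloor x\rfloor$ and $\xi$ greedy. Then $\omega$ defines a path over $\xi$ starting at $k$. By Lemma~\ref{connect}, there is a path from $k$ to $c_*$ over $u=\xi_1\dots\xi_{n_1}$, where $n_1=n_0+gL$. For any prefix $w=uv$ of $\xi$, it follows that
$$
\mu(k+\cy w)\ge M_u(k,c_*)\,Z(v)\,\mu(c_*+[0,t_w[)\ge Z(w)/K.
$$
The finitely many shorter words only affect the constant.

Finally, take $x=1/2$, so that $k=0$. If $\omega'_i$ are the digits of the path just found, its states are $\beta^{j-n_1}c_*+\sum_{j<i\le n_1}(\omega'_i-\xi_i)\beta^{j-i}$. They lie in $]-1,\alpha[$, because $\xi$ is greedy. Thus $c_*\in\mathcal I$, and (\ref{up}) gives $\mu_*\cy w\asymp Z(w)$. Both assertions follow.\qed

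\section{The remaining case in multinacci bases}

In this section $d=2$ and $\beta^m=\beta^{m-1}+\dots+1$ with $m\ge3$. As in \cite[\S3.1]{OST}, $\mu_*$ now denotes the normalized restriction of $\mu+\mu(\,\cdot+\beta-1)$ to $[0,1[$.

Put $e=m(m-1)$. Let $w_0,\dots,w_e$ be the words $0^m$ and $0^x1^{y+1}0$, for $0\le x\le m-1$ and $0\le y\le m-2$, in lexicographic order. In particular $w_1=0^{m-1}10$, $w_m=0^{m-2}10$ and $w_e=1^{m-1}0$. The maps $S_j(x)=\beta^{-|w_j|}(\val{w_j}+x)$ generate a net $\mathfrak F$ of $[0,1[$, with basic intervals $\cy w$.

Let $\mu'$ be the Bernoulli convolution with the two weights exchanged, and put $\nu=\mu'_*$. If $p_0<p_1$, then $\nu$ is $\mathfrak F$-Gibbs \cite[Theorem~3.2]{OST}. Moreover $\mu'\cy w\asymp\nu\cy w$ for the words $w$ whose first letter is not $0$ \cite[proof of Proposition~4.4]{OST}.

\begin{theorem}\label{thB}
If $p_0<p_1$, there is an $(e+1)$-fold net of $[0,1[$ whose basic intervals $\cy w'$ satisfy
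$$\mu_*\cy w'\asymp\nu\cy w\qquad\text{and}\qquad|\cy w'|\asymp|\cy w|.$$
In particular, $\mu_*$ and the Lebesgue measure are both Gibbs for this net.
\end{theorem}

The condition on the Lebesgue measure matters, since any atomless measure is Gibbs for the net of its own quantiles. Our net is not generated by affine contractions.

\pf We disregard endpoints, and take all intervals closed on the left. Let $\gamma=\alpha-(\beta-1)$. From $\beta^m(2-\beta)=1$ we get $\gamma=\beta^{1-m}\alpha$, $S_m(\gamma)=\gamma$ and $S_1(\gamma)=\alpha-1$. Also $S_e(0)=\beta-1$. Hence $]0,\gamma[$ is tiled by the intervals
$$\gamma-\cy{m^kj}\qquad(k\ge0,\ j<m),$$
where $m^k$ is the letter $m$ repeated $k$ times. Likewise $]\gamma,1[$ is tiled by
$$\alpha-\cy j\quad(1<j<e)\qquad\text{and}\qquad\alpha-\cy{1m^kj}\quad(k\ge0,\ j>m).$$
These are two sequences of consecutive tiles, which start at $\gamma$ and accumulate at $0$ and at $1$.

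The symmetry $\mu(J)=\mu'(\alpha-J)$ shows that $\mu_*(J)$ is proportional to $\nu(\gamma-J)$ for $J\subset[0,\gamma]$, and to $\mu'(\alpha-J)$ for $J\subset[\gamma,1]$. So if a tile is the reflection of $\cy u$, the reflection of $\cy{uw}$ has $\mu_*$-measure $\asymp\nu\cy{uw}$.

For each $k$, the two sequences contain $m$ and $e-m$ tiles respectively. Splitting a tile into its $e+1$ children adds $e$ tiles. By splitting at most one tile for each $k$, we arrange that each sequence has $ek+O(1)$ tiles up to level $k$. The tile of rank $i$ is then the reflection of some $\cy u$, where $u$ is obtained from $m^{\lfloor i/e\rfloor}$ by deleting and adding boundedly many letters at the ends.

Call {\em tail} the union of the tiles of one sequence from some rank on. We define the new net by three rules.
\begin{itemize}
\item The first level consists of the first $e-1$ tiles of one sequence and the two remaining tails, labelled in any order.
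\item A tail is divided into its first $e$ tiles, labelled by the letters other than $m$, and the remaining tail, labelled $m$.
\item A tile is subdivided by reflecting $\mathfrak F$, with its labels.
\end{itemize}

Both $\nu$ and the Lebesgue measure are quasi-Bernoulli for $\mathfrak F$. If $\cy i'$ is a tile, then $\mu_*\cy{iw}'\asymp\nu\cy w\asymp\nu\cy{iw}$. If $\cy i'$ is a tail and $j\ne m$, then
$$
\mu_*\cy{im^kjw}'\asymp\nu\cy{m^k}\,\nu\cy w\asymp\nu\cy{im^kjw}.
$$
Summing over the tiles of a tail gives the same estimate for the words $im^k$. The argument for lengths is identical.\qed

\section{Uniform Bernoulli convolutions which are nowhere weak Gibbs}

In this section $d=2$, $p_0=p_1=1/2$, $r\ge3$, and $\beta\in\,]1,2[$ is the root of
$$x^{r+1}-2x^r+x-1=x^r(x-2)+(x-1).$$
On the unit circle $|x-2|>|x-1|$. By Rouch\'e's theorem, $\beta$ is a PV unit of degree $r+1$.

\begin{theorem}\label{thC}
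There is no interval $I\subset[0,\alpha]$ with a $C^1$ net for which $\mu$ satisfies (\ref{wqb}). In particular there is none for which $\mu$ is weak Gibbs. The same holds for $\sum_{f\in F}\mu(\,\cdot+f)$ whenever $F\subset\ZZ[\beta]$ is finite and contains $0$, and hence for $\mu_*$.
\end{theorem}

We shall find points whose expansions form two families, growing independently of each other. The measure near such a point remembers which family is ahead and by how much. We then show that a net satisfying (\ref{wqb}) must be affine and arithmetic, so that it can remember only boundedly many alternatives.

\sub{4.1}{Counting expansions}
The equation $\beta^r(2-\beta)=\beta-1$ gives
\begin{equation}\label{id}
\beta^r-\val{1^r}=\alpha-1=\beta^{-r},\qquad\text{hence}\qquad\val{10^rv0}=\val{01^rv1}\quad\text{if }|v|=r-1.
\end{equation}
Let $N_n(x)$ be the number of words of length $n$ which begin an expansion of $x$. Put $\psi_n=\log N_n$; this is nondecreasing in $n$. The following lemma is essentially known \cite{Fen,FS}.

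\begin{lemma}\label{count}
If $J\subset[0,\alpha]$ is an interval with $1/R\le\beta^n|J|\le R$, and $x\in J$, then
$$\log\mu(J)=\psi_n(x)-n\log2+O_R(\log(n+2)).$$
\end{lemma}

\pf Let $m(a)$ be the number of words of length $n$ with $\val u=a$. If $a>0$, at least $m(a)/n$ of them share a suffix $10^k$. Replace it by $0v$, where $v$ is the prefix of length $k$ of a fixed expansion of $1$ with infinitely many digits $1$. We obtain $a'$ with $0<a-a'\le\alpha$ and $m(a')\ge m(a)/n$. By symmetry we can likewise move upwards if $a<\val{1^n}$.

By (F1), the sizes of these steps are bounded below. If $a$ is at bounded distance from $\beta^nx$, boundedly many steps therefore lead into $[\beta^nx-\alpha,\beta^nx]$. Thus $m(a)\le n^KN_n(x)$, and there are boundedly many such $a$. It follows that $2^n\mu(J)\le Kn^KN_n(x)$, and that $N_n(x)\le Kn^KN_n(x')$ for the midpoint $x'$ of $J$. Finally, $\mu(J)\ge2^{-n-k}N_{n+k}(x')$ as soon as $\alpha\beta^{-k}<1/(2R)$.\qed

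We call {\em fork} an occurrence of $10^r$ or $01^r$.

\begin{lemma}\label{fork}
Suppose $\omega$ is not eventually constant and another expansion of $X(\omega)$ has a different first digit. Then $\omega$ begins with a fork.
\end{lemma}

\pf By symmetry, let $\omega=1\zeta$ and let $0\zeta'$ be the other expansion. Then $X(\zeta)=X(\zeta')-1\le\beta^{-r}$. Since $\zeta$ has infinitely many digits $1$, it begins with $0^r$.\qed

\sub{4.2}{A synchronizing word}
Put $Q=10^{r-1}$.

\begin{lemma}\label{sync}
For each $f\in\ZZ[\beta]$, all large $L$ have the following property. Let $x=X(uQ^L\zeta)$, where $u$ is any word and $\zeta$ is not eventually constant and begins with $10$ or $110$. Then every expansion of $x+f$ has remainder $X(\zeta)$ at time $n=|uQ^L|$. In particular, with $f=0$,
$$N_{n+k}(x)=N_n(x)\,N_k(X(\zeta))\qquad(k\ge0).$$
\end{lemma}

\pf Let $\omega=uQ^L\zeta$ and let $\omega'$ be an expansion of $x+f$. The differences $f_k$ of their remainders satisfy
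\begin{equation}\label{diff}
f_k=\beta f_{k-1}+\omega_k-\omega_k'.
\end{equation}
By (F1) they lie in a finite set depending only on $f$. No fork of $\omega$ starts inside $Q^L$. By Lemma~\ref{fork}, it suffices to show that $f_k$ vanishes at some time between $|u|$ and $n$. For large $L$, two of the values $f_{|u|+ri}$, $0\le i\le L$, coincide. So it is enough to prove that every two-sided periodic solution of (\ref{diff}) in $\ZZ[\beta]$, with $\omega=\dots QQQ\dots$, is zero.

Let $c_k$ be the coefficient of $\beta^r$ in $f_k$, in the basis $1,\dots,\beta^r$. For $0\le j\le r$, the number $c_{k+j}$ is the coefficient of $\beta^r$ in $\beta^jf_k$. Hence it suffices to show that all $c_k$ vanish. Going one step further gives
$$c_{k+r+1}-2c_{k+r}+c_{k+1}-c_k=\omega_{k+1}-\omega'_{k+1}.$$
With $h_k=c_k+c_{k-r}$ and $s_k=1-2\omega_{k+1}$, this reads
\begin{equation}\label{site}
h_k+c_k=h_{k+1}+\varepsilon_k,\qquad h_k-c_k=c_{k-r},\qquad\varepsilon_k\in\{0,s_k\}.
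\end{equation}
We regard $h_{k+1},c_{k-r}$ as the {\em inputs} of site $k$, and $h_k,c_k$ as its {\em outputs}. Every term is an input once and an output once. The sign $s_k$ is $-1$ on one class modulo $r$ and $+1$ on the others.

Let $M$ be the largest modulus of the terms $c_k$ and $h_k$, and suppose $M\ge2$. By (\ref{site}),
$$
|h_k|+|c_k|\le M+1,\qquad2\max(|h_k|,|c_k|)=|h_{k+1}+\varepsilon_k|+|c_{k-r}|.
$$
So a site has at most one output of modulus $M$, and has one only if it has such an input. Counting over a period, a site with an input of modulus $M$ has exactly one such input and one such output. At such a site the inputs have moduli $M$ and $M-1$, and $|h_{k+1}+\varepsilon_k|=|h_{k+1}|+1$. Hence $h_{k+1}$ has sign $s_k$, and the large output is $Ms_k$.

If that output is $c_k$, then both inputs of site $k+r$ have sign $s_k$, so $h_{k+r}=Ms_k$. In either case some $h_l$ with $l\equiv k\pmod r$ equals $Ms_k$. It is an input of site $l-1$, so $s_{k-1}=s_k$, and the argument can be repeated from there. This makes $(s_k)$ constant, which is false. Thus $M\le1$.

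Parity now determines $\varepsilon_k$. Writing $s=s_k$, the outputs $(h_k,c_k)$ are:
$$
\begin{array}{c|ccc}
&h_{k+1}=s&h_{k+1}=0&h_{k+1}=-s\\\hline
c_{k-r}=s&(s,0)&(s,0)&(0,-s)\\
c_{k-r}=0&(s,s)&(0,0)&(0,0)\\
c_{k-r}=-s&(0,s)&(0,s)&(-s,0)
\end{array}
$$
Let $n_j(t)$ count the $k\equiv j\pmod r$ in a period for which $h_k=t$. With $s=s_j$, we claim that
\begin{equation}\label{flow}
n_j(-s)\le\tfrac12n_{j+1}(-s),\qquad n_j(1)+n_j(-1)\le2n_{j+1}(s).
\end{equation}
Indeed, $h_k=-s$ requires $h_{k+1}=-s$ and $c_{k-r}=-s$. The latter requires $h_{k-r+1}=-s$ and $h_{k-r}=0$, which gives the first inequality. Next, $h_k\ne0$ exactly when one of $c_{k-r},c_k$ is zero and the other is not. Along a residue class, passages of $c_k$ from zero and passages to zero are equally numerous. A passage from zero requires $h_{k+1}=s$, which gives the second inequality.

Going once around the classes, (\ref{flow}) yields $n_j(-1)\le2^{2-r}n_j(-1)$. As $r\ge3$, we have $n_j(-1)=0$ for all $j$. The second inequality then shows that $h_k$ vanishes on the class where $s_k=-1$, and successively on all classes. Finally $c_k=-c_{k-r}$, and both belong to $\{0,s_k\}$. So $c_k=0$.\qed

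\sub{4.3}{Two families of expansions}
A bar denotes the exchange of $0$ and $1$. Let $U=10^{r-2}$, and consider three lists of eight words:
$$
\mathsf a=(U,\overline U,\overline U,\overline U,U,U,U,U),\quad
\mathsf b=(U,U,\overline U,\overline U,\overline U,U,U,U),\quad
\mathsf o=(U,\dots,U).
$$
By concatenation, $z\in\{\mathsf a,\mathsf b,\mathsf o\}^\NN$ gives a sequence of words $R_1,R_2,\dots$ Put
\begin{align*}
\zeta(z)&=1\ 10^{2r-1}1\ R_1\,0\,R_2\,1\,R_3\,0\,R_4\,1\dots,\\
\zeta'(z)&=1\ 01^r0^{r-2}10\ R_1\,1\,R_2\,0\,R_3\,1\,R_4\,0\dots
\end{align*}

\begin{lemma}\label{two}
If $z_1\dots z_k$ contains $A_k$ letters $\mathsf a$ and $B_k$ letters $\mathsf b$, then
$$N_{2r+2+8rk}\big(X(\zeta(z))\big)=4^{A_k}+4^{B_k}.$$
\end{lemma}

\pf Let $f_n=\val{\zeta_1\dots\zeta_n}-\val{\zeta'_1\dots\zeta'_n}$. By (\ref{id}) we have $f_2=1$, $f_{r+2}=\beta^{-r}$, $f_{2r}=\beta^{-2}$ and $f_{2r+2}=2-\beta$. Since $\beta^r(2-\beta)-1=\beta-2$, each further group of $r$ digits changes the sign of this value. So $(f_n)$ is bounded, and $\zeta(z)$ and $\zeta'(z)$ expand the same number $y$.

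In a sequence of words $U,\overline U$ separated by single digits, $r$ equal consecutive digits occur only in $U0\overline U$ and $\overline U1U$. Put
$$E=U0\overline U1\overline U=10^r1^{r-1}01^{r-2},\qquad E'=01^{3r-2}.$$
Each $\mathsf a$ produces a factor $E0\overline E1$ in $\zeta(z)$, and each $\mathsf b$ produces one in $\zeta'(z)$. These factors are preceded by $01$ and followed by $10$. The only forks of the two sequences start at the second digit, or at the first digit of one of these words $E,\overline E$.

By (\ref{id}), $\val E=\val{E'}$. Let $\Omega$ be the set of expansions of $y$ obtained from $\zeta(z)$ or $\zeta'(z)$ by replacing any of these $E$ by $E'$ and any of these $\overline E$ by $\overline{E'}$. The replacements create no fork at a new position. Hence, at each fork of a member of $\Omega$, another member has the same past and the opposite digit. By Lemma~\ref{fork} and induction, every prefix of an expansion of $y$ is a prefix of a member of $\Omega$. Counting these prefixes gives the result.\qed

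\sub{4.4}{Slow growth and the torus}
Let $\TT=\mathbb R^{r+1}/\ZZ^{r+1}$ and $\iota(x)=(x,\beta x,\dots,\beta^rx)\in\TT$. The companion matrix of $\beta$ is a hyperbolic automorphism $T$ with $T\iota(x)=\iota(\beta x)$. It is ergodic and has entropy $\log\beta$. It makes $\TT$ a $\ZZ[\beta]$-module. The characters of $\TT$ are indexed by $\xi\in\ZZ[\beta]$, and take the value $\exp(2\pi i\xi x)$ at $\iota(x)$.

\begin{lemma}\label{torus}
There is a closed set $V\subset\TT$ of Haar measure zero with the following property. For each open $W\supset V$ there is $K$ such that, for all $x\in[0,\alpha]$ and all $n,k$,
$$
\#\{n\le j<n+k\;;\;\iota(\beta^jx)\notin W\}\le K\big(\psi_{n+k}(x)-\psi_n(x)+1\big).
$$
\end{lemma}

\pf We use the homoclinic coding $\pi(\omega)=\sum_{i\in\ZZ}\omega_i\,\iota(\beta^{-i})$ of \cite{SV,Sch2}. Its terms tend to $0$ geometrically in both directions. So $\pi$ is continuous on $\{0,1\}^\ZZ$, and $\pi\sigma=T\pi$.

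Let $Y$ consist of the constant sequence $1$ and the points of the two-sided $\beta$-shift which avoid $10^{2r}$. The $\beta$-shift is irreducible and sofic, of entropy $\log\beta$. Its proper subshifts have smaller entropy \cite[Corollary~4.4.9]{LM}. Hence $V=\pi(Y)$ is a proper closed invariant subset of $\TT$. By ergodicity it has measure zero.

By (F1), at least $N_n(x)/K$ prefixes of length $n$ share one remainder. Continue one of them by digits $1$ while the remainder is at least $1$, and then greedily. Call this expansion $\omega$, and extend it by zeros on the left, so that $\iota(\beta^jx)=\pi(\sigma^j\omega)$.

Suppose $10^{2r}$ occurs $q$ times between times $n$ and $n+k$. These occurrences are disjoint, and each can be replaced using (\ref{id}). Thus $N_{n+k}(x)\ge2^qN_n(x)/K$. By compactness there is $R$ such that $\pi(\sigma^j\omega)\in W$ whenever $\omega_{j-R}\dots\omega_{j+R}$ occurs in $Y$. This fails for at most $K(q+1)$ of the indices $j$ considered.\qed

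\pfof{thC}
We first reduce to $\mu$. Every interval contains in its interior a point $x=X(uQQ\dots)$. By Lemma~\ref{sync} and (\ref{ss}), each $\mu(\,\cdot+f)$ is a constant multiple of $\mu$ near $x$. So the assertion on sums follows from that on $\mu$, by restriction to a basic interval.

Assume then that $\mu$ satisfies (\ref{wqb}) for a $C^1$ net of $I=[a,a+\ell[$, generated by maps $S_i$. Fix $L$ as in Lemma~\ref{sync} for $f=0$. Call $x$ {\em thin} if $\psi_n(x)=o(n)$. Consider the points $X(uQ^Lv_1v_2\dots)$ with $v_j\in\{1010,1100\}$. By Lemmas~\ref{fork} and~\ref{sync}, they are thin. So every interval contains a set of thin points of the form
\begin{equation}\label{cantor}
x_0+\beta^{-n}\delta\sum_{j\ge1}\varepsilon_j\beta^{-4j},\qquad\varepsilon_j\in\{0,1\},\qquad\delta=\beta^2-\beta.
\end{equation}

Each $S_w$ preserves thinness. Indeed, let $x\in\cy v$ be thin, with $|v|=k$. Both $\cy v$ and $\cy{wv}$ have length $\asymp\beta^{-n_k}$ for an integer $n_k\asymp k$. Lemma~\ref{count} and (\ref{wqb}) give $\psi_{n_k}(S_wx)=\psi_{n_k}(x)+o(k)=o(k)$. By monotonicity, $S_wx$ is thin.

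\medskip
$\bullet$ {\it Step 1: the $S_i$ are affine, and their ratios are rational powers of $\beta$ lying in $\QQ(\beta)$.}
Fix an open $W\supset V$ with $\overline W\ne\TT$, and put $D_J=\{\delta\sum_{0\le j<J}\varepsilon_j\beta^{4j}\;;\;\varepsilon_j\in\{0,1\}\}$. Let $\mathcal O$ be the set of $\lambda>0$ such that, for some $J$, no translate of $\iota(\lambda D_J)$ is contained in $\overline W$. By compactness, $\mathcal O$ is open.

The set $\mathcal O$ contains every positive $\lambda\notin\QQ(\beta)$. Indeed, take the $\varepsilon_j$ independent and uniform. The resulting measure on $\iota(\lambda D_J)$ has Fourier coefficients of modulus $\prod_{j<J}|\cos(\pi\xi\lambda\delta\beta^{4j})|$. For $\xi\ne0$ these tend to $0$, by (F2). So the sets $\iota(\lambda D_J)$ become arbitrarily dense.

Suppose that $\beta^lS_w'$ takes a value $\lambda\in\mathcal O$, for some word $w$ and some $l\in\ZZ$. Fix a corresponding $J$. Choose a set (\ref{cantor}) in a subinterval of $I$ where $\beta^lS_w'$ is very close to $\lambda$, and take $x$ at random in it. For $i\ge J$, vary $\varepsilon_{i-J+1},\dots,\varepsilon_i$ with the other $\varepsilon_j$ fixed. By the mean value theorem, the numbers $\beta^{n+l+4i}S_wx$ then form a set as close as we wish to a translate of $\lambda D_J$. Hence
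$$
\mathbb P\big(\iota(\beta^{n+l+4i}S_wx)\notin W\big)\ge2^{-J}\qquad(i\ge J).
$$
But $S_wx$ is always thin, so by Lemma~\ref{torus} these events occur with frequency zero for every $x$. This contradicts dominated convergence.

Thus $S_i'$ takes its values in the countable set $\QQ(\beta)$, and so is a constant $\lambda_i$. The numbers $\beta^l\lambda_i^k$, for $l\in\ZZ$ and $k\ge1$, avoid $\mathcal O$, so they are not dense in $]0,\infty[$. Therefore $\lambda_i=\beta^{-\gamma_i}$ with $\gamma_i>0$ rational.

\medskip
In particular $\lambda_i$ is a unit and $|\tau\lambda_i|=|\tau\beta|^{-\gamma_i}$. Write
$$
S_wx=a+\ell t_w+\lambda_w(x-a),\qquad t_w=\sum_k\lambda_{w_1\dots w_{k-1}}t_{w_k}.
$$
Each $t_i$ is a sum of some of the $\lambda_j$, so $t_w$ is an algebraic integer. Let $\mathcal W_n$ be the set of words $w$ with $\lambda_w\le\beta^{-n}$, no proper prefix of which has this property. Their basic intervals partition $I$. For $w\in\mathcal W_n$, the numbers $\beta^n\lambda_w$ lie in a finite set independent of $n$. Summing a geometric series gives
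\begin{equation}\label{conj}
|\tau(\beta^nt_w)|\le K\qquad(w\in\mathcal W_n,\ \tau\ne{\rm id}).
\end{equation}
Given $y\in I$, choose $v\in\mathcal W_k$ with $y\in\cy v$. Lemma~\ref{count} and (\ref{wqb}) give, uniformly in $y$ and $w\in\mathcal W_n$,
\begin{equation}\label{add}
\psi_{n+k}(S_wy)-\psi_n(S_wy)=\psi_k(y)+o(n+k).
\end{equation}

$\bullet$ {\it Step 2: $\ell\in\QQ(\beta)$.}
Let $\mathcal M_n$ be the set of $t\in\ZZ[\beta]\cap[0,\beta^n[$ with $|\tau t|\le1$ for $\tau\ne\rm id$. Fix a thin $y\in I$. For $t\in\mathcal M_n$, take $w\in\mathcal W_n$ with $a+\ell\beta^{-n}t\in\cy w$. Then $t-\beta^nt_w\in[0,1[$, and by (\ref{conj}) and (F1) this number lies in a fixed finite set. So for each $n$, the difference $\beta^nS_wy-\ell t$ takes at most $H$ values, with $H$ independent of $n$.

Choose an open $W\supset V$ and $\rho>0$ such that the $\rho$-neighbourhood of $W$ has measure less than $1/H$. Then no union of $H$ translates of $W$ contains a $\rho$-dense set. By (\ref{add}) and Lemma~\ref{torus}, there are such unions $W_{n,k}$, independent of $t$, with
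\begin{equation}\label{few}
\max_{t\in\mathcal M_n}\#\{0\le k<n\;;\;\iota(\ell\beta^kt)\notin W_{n,k}\}=o(n).
\end{equation}

Suppose $\ell\notin\QQ(\beta)$. Then the sequence $\iota(\ell\beta^n)$ has infinitely many limit points. Otherwise they would be periodic under $T$, hence torsion, and (F2) would apply to a nonzero integer multiple of $\ell$.

There is a finite set $\Xi\subset\ZZ[\beta]\setminus\{0\}$ such that any probability measure whose Fourier coefficients vanish on $\Xi$ has $\rho$-dense support. Each ideal $\xi\ZZ[\beta]$, for $\xi\in\Xi$, has finite index and so annihilates only finitely many points of $\TT$. Hence there is a limit point $z$ such that no character in $\Xi$ is trivial on $\ZZ[\beta]z$. The Haar measure of the closure of this group then shows that the group is $\rho$-dense.

Choose a finite set $G\subset\ZZ[\beta]$ such that $Gz$ is $\rho$-dense. Then $\iota(\ell\beta^nG)$ is $\rho$-dense for infinitely many $n$. This remains true if we add an integer to $G$ and then multiply it by a power of $\beta$. So we may assume that $|\tau g|\le1-|\tau\beta|$ for $g\in G$ and $\tau\ne\rm id$, and that $G\subset[0,\beta^N-1]$ for some integer $N$.

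For such an $n$, let $t=\sum_{0\le j<\lfloor n/N\rfloor}g_j\beta^{Nj}$, with the $g_j$ independent and uniform in $G$. Then $t\in\mathcal M_n$. For $k=n-Nj$ with $1\le j<\lfloor n/N\rfloor$, condition on all the variables except $g_j$. We find that $\iota(\ell\beta^kt)\notin W_{n,k}$ with probability at least $1/\#G$. The expected number of exceptional $k$ is thus at least $(n/N-2)/\#G$, contradicting (\ref{few}).

\medskip
$\bullet$ {\it Step 3: the contradiction.}
Fix $u$ such that all sequences beginning with $u$ have their value in $I$. For integers $H,k\ge1$ and $0\le j\le H$, put
$$
x_j=X\big(uQ^L\,\zeta(\mathsf a^{jk}\mathsf o^{(H-j)k}\mathsf b^\infty)\big),\qquad n'=8rHk,\qquad n=|uQ^L|+2r+2+n'.
$$
Write $x_j=S_{w(j)}y_j$, with $w(j)\in\mathcal W_n$ and $y_j\in I$. Then
$$
\beta^n\lambda_{w(j)}(y_j-a)-\beta^n\lambda_{w(0)}(y_0-a)=\beta^n(x_j-x_0)-\ell\beta^n\big(t_{w(j)}-t_{w(0)}\big).
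$$
The left side has modulus at most $\ell$. The sequences defining $x_j$ and $x_0$ agree after time $n$, so $\beta^n(x_j-x_0)$ is a polynomial in $\beta$ with coefficients $0,\pm1$. By Step~2 and (\ref{conj}), the right side is an element of $\QQ(\beta)$ with a fixed denominator and bounded conjugates.

By (F1), the $y_j$ therefore take at most $H_0$ values, where $H_0$ is independent of $H$ and $k$. Choose $H=H_0$. For each $k$ there are then $i<j$ with $y_i=y_j$. By (\ref{add}), the values of $\psi_{n+n'}-\psi_n$ at $x_i$ and $x_j$ differ by $o(k)$. On the other hand, Lemmas~\ref{sync} and~\ref{two} give
$$
\psi_{n+n'}(x_j)-\psi_n(x_j)=\log\frac{4^{jk}+4^{Hk}}{4^{jk}+1}=(H-j)k\log4+O(1).
$$
So these values differ by at least $k\log4-O(1)$, a contradiction.\qed

\section{Arbitrary quasi-Bernoulli nets}

Theorem~\ref{thB} shows that a net which is not generated by contractions can restore the Gibbs property. This is not always possible, even locally.

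\begin{theorem}\label{thD}
Let $d=3$ and let $\beta$ be a PV number with $2<\beta<1+\sqrt2$, for instance the real root of $x^3=2x^2+1$. There is $\epsilon>0$ such that the following holds whenever $0<p_1<p_2<\epsilon$. No interval $I\subset[0,\alpha]$ has a quasi-Bernoulli net for which $\mu$ satisfies (\ref{wqb}). In particular $\mu$ is neither weak Gibbs nor quasi-Bernoulli for any such net.
\end{theorem}

\pf Let $A=\alpha/2=X(111\dots)$, and take $\epsilon<1/3$. Near $A$ the only possible first digit is $1$, and on $[0,1/\beta[$ it is $0$. So for each $j\ge0$, (\ref{ss}) shows that
\begin{equation}\label{thin}
\mu(J)\le Kp_1^k\qquad\text{if }A\beta^{-j}\in J\text{ and }|J|\asymp\beta^{-k}.
\end{equation}

$\bullet$ {\it An interval without such light points.}
In the coordinate $z=x-A$, the digit $i$ acts on remainders by $z\mapsto\beta z+1-i$. Put $s=(\beta-1)/(\beta+1)$ and $s'=\min(1-\beta s,\beta/2-1)$. The hypothesis on $\beta$ gives $0<s'<s<1/2$.

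Let $s'\le z\le s$. If $\beta z\le s$, use the digit $1$, and if $\beta z\ge1-s$, use the digit $2$. In both cases the new modulus lies in $[s',s]$. Otherwise, one of these two digits gives a modulus in $[1/2,1-s]$. A further digit $0$ or $2$ then brings it into $[\beta/2-1,s]$. Negative $z$ are treated symmetrically.

So each point of $A+[s',s]$ has an expansion along which $s'\le|z|\le1$. It contains no factor $1^N$, where $\beta^Ns'>1$. Put $q=p_1^{1-1/N}p_2^{1/N}>p_1$. Expanding the midpoint of an interval $J\subset A+[s',s]$, we obtain
\begin{equation}\label{thick}
\mu(J)\ge q^k/K\qquad\text{if }|J|\asymp\beta^{-k}.
\end{equation}
By (\ref{ss}), every interval $I$ contains a subinterval $I_0$ in which (\ref{thick}) holds.

\medskip
$\bullet$ {\it Approximate copies of $\mu$.}
Let $x_0$ be an interior point of $I$ with a finite expansion, of length $n_0$. For $n\ge n_0$ and $u\in\mathcal D^n$, the number $y_u=\beta^nx_0-\val u$ is either zero or of modulus greater than some $t_0\in\,]0,1[$. By (F1), $t_0$ depends only on $\beta$.

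Choose $N'$ with $\beta^{N'}t_0>\alpha$. If $0<y_u\le\alpha$, then $u$ has no factor $0^{N'}$ after time $n_0$. These words have total probability at most $K\vartheta^n$, where $\vartheta=(1-p_0^{N'})^{1/N'}$. We choose $\epsilon$ so small that $\vartheta<p_0$. The words with $y_u=0$ have total probability $m_n\ge p_0^n/K$. By (\ref{ss}), for $J\subset[0,t_0]$,
\begin{equation}\label{copy}
m_n\,\mu(J)\le\mu(x_0+\beta^{-n}J)\le m_n\big(\mu(J)+K(\vartheta/p_0)^n\big).
\end{equation}

$\bullet$ {\it Conclusion.}
Suppose (\ref{wqb}) holds for a quasi-Bernoulli net of $I$. In such a net, the ratio of the length of a child to that of its parent is bounded away from $0$ and $1$. Fix $y=A\beta^{-j}<t_0$ and $\gamma>0$ with $p_1^\gamma\ge\vartheta/p_0$. Put $k=\lfloor\gamma n\rfloor$.

For large $n$, choose basic intervals $\cy{uv}\subset\cy u\subset x_0+\beta^{-n}[0,t_0]$ containing $x_0+\beta^{-n}y$, with $|\cy u|\asymp\beta^{-n}$ and $|\cy{uv}|\asymp\beta^{-n-k}$. Then $|uv|=O(n)$ and $|\cy v|\asymp\beta^{-k}$. By (\ref{thin}) and (\ref{copy}), we have $\mu\cy{uv}\le Kp_1^k\,\mu\cy u$.

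Fix a basic interval $\cy{u_0}\subset I_0$. Two applications of (\ref{wqb}) give $\mu\cy{u_0v}\le p_1^k\exp(o(k))$. Since $|\cy{u_0v}|\asymp\beta^{-k}$ and $q>p_1$, this contradicts (\ref{thick}).\qed

\begin{remark}
Theorems~\ref{thC} and~\ref{thD} show that (\ref{light}) cannot simply be dropped from Theorem~\ref{thA}. It is not a necessary condition, as the multinacci bases show, and we do not obtain a classification of all triples $(\beta,d,p)$. We also do not know whether Theorem~\ref{thC} extends from $C^1$ nets to all quasi-Bernoulli nets.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Cas} J. W. S. Cassels, {\em An introduction to Diophantine approximation}, Cambridge Univ. Press, 1957.
\bibitem{Erd} P. Erd\H os, On a family of symmetric Bernoulli convolutions, {\em Amer. J. Math.} 61 (1939), 974--976.
\bibitem{Fen} D.-J. Feng, Smoothness of the $L^q$-spectrum of self-similar measures with overlaps, {\em J. London Math. Soc.} 68 (2003), 102--118.
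\bibitem{FL} D.-J. Feng and K.-S. Lau, Multifractal formalism for self-similar measures with weak separation condition, {\em J. Math. Pures Appl.} 92 (2009), 407--428.
\bibitem{FO} D.-J. Feng and E. Olivier, Multifractal analysis of weak Gibbs measures and phase transition---application to some Bernoulli convolutions, {\em Ergodic Theory Dynam. Systems} 23 (2003), 1751--1784.
\bibitem{FS} D.-J. Feng and N. Sidorov, Growth rate for beta-expansions, {\em Monatsh. Math.} 162 (2011), 41--60.
\bibitem{Gar} A. M. Garsia, Arithmetic properties of Bernoulli convolutions, {\em Trans. Amer. Math. Soc.} 102 (1962), 409--432.
\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, {\em Pacific J. Math.} 9 (1959), 1141--1164.
\bibitem{Kes} H. Kesten, On the number of self-avoiding walks, {\em J. Math. Phys.} 4 (1963), 960--969.
\bibitem{LM} D. Lind and B. Marcus, {\em An introduction to symbolic dynamics and coding}, Cambridge Univ. Press, 1995.
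\bibitem{OST} E. Olivier, N. Sidorov and A. Thomas, On the Gibbs properties of Bernoulli convolutions related to $\beta$-numeration in multinacci bases, {\em Monatsh. Math.} 145 (2005), 145--174; arXiv:math/0411278.
\bibitem{OT1} E. Olivier and A. Thomas, Infinite products of $2\times2$ matrices and the Gibbs properties of Bernoulli convolutions, arXiv:math/0607704.
\bibitem{OT2} E. Olivier and A. Thomas, Weak Gibbs property and systems of numeration, arXiv:math/0607705.
\bibitem{OT3} E. Olivier and A. Thomas, How to prove that some Bernoulli convolution has the weak Gibbs property, arXiv:1006.3616.
\bibitem{Rut} A. Rutar, A multifractal decomposition for self-similar measures with exact overlaps, arXiv:2104.06997.
\bibitem{Sch1} K. Schmidt, On periodic expansions of Pisot numbers and Salem numbers, {\em Bull. London Math. Soc.} 12 (1980), 269--278.
\bibitem{Sch2} K. Schmidt, Algebraic coding of expansive group automorphisms and two-sided beta-shifts, {\em Monatsh. Math.} 129 (2000), 37--61.
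\bibitem{SV} N. Sidorov and A. Vershik, Ergodic properties of the Erd\H os measure, the entropy of the golden shift, and related problems, {\em Monatsh. Math.} 126 (1998), 215--261.
\bibitem{Tho} A. Thomas, Normalized image of a vector by an infinite product of nonnegative matrices, arXiv:2205.09044.
\bibitem{Yur} M. Yuri, Zeta functions for certain non-hyperbolic systems and topological Markov approximations, {\em Ergodic Theory Dynam. Systems} 18 (1998), 1589--1612.
\end{thebibliography}

\end{document}
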